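# Learning Quenched Gauge Symmetries: Exact Sample Thresholds at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal Component Analysis (PCA) has been observed numerically to uncover the hidden gauge of Mattis spin models. We determine how much data this task requires. For the Ising and $XY$ Mattis models on a square lattice of $N$ sites, at any temperature, recovering every (discrete) gauge variable is possible with more than $\ln N/\mathcal I$ configurations and impossible with fewer. The rate $\mathcal I$ is a local thermal average, and a linear-time algorithm attains the threshold. We also find the exact threshold of PCA for the Ising model at and below the critical temperature. PCA is strictly suboptimal in the ordered phase. It needs a power of $N$ configurations at and above criticality, and at every temperature for the $XY$ model.

---

*Introduction* – Unsupervised machine learning can extract order parameters from raw spin configurations, and PCA is the most transparent way of doing so [1,2]. Learning can also expose the structure of a Hamiltonian. Trained neural networks recognize gauge-equivalent sets of couplings [3]. Lozano-Gómez, Pereira and Gingras [4] found that PCA, with no training labels, returns the gauge variables of the Mattis Ising Spin Glass (MISG) [5] and the Mattis $XY$ Gauge Glass (MXYGG). Their evidence was numerical: one lattice size per model, and tens of thousands of configurations pooled over fifty temperatures.

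This raises two questions: (i) how many configurations does the best possible learner need, and (ii) how close does PCA come? Partial answers exist. General methods learn bounded-degree Ising models from $O(\ln N)$ samples [6], which is the correct order [7], but they leave the leading constant open. Hidden signs have been recovered in mean-field Ising models [8], and a sharp sample threshold is known on random graphs of logarithmic degree [9]. For pairwise measurements with *independent* noise, sharp thresholds are set by the Chernoff information of a single site [10,11], and grids can be decoded through small windows [12].

We borrow these last two ideas. The new difficulty is that our noise is thermal: the bond measurements are dependent, and at a critical point their correlations are long-ranged. We answer (i) exactly for both models at all temperatures. We answer (ii) exactly for the MISG model up to and including $T_c$, and by polynomial lower bounds elsewhere. To our knowledge, no such exact thresholds were known for a finite-range lattice model.

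The Models section fixes the learning problem, and the Methods section describes PCA and an optimal algorithm. The two Results sections state the theorems for the MISG and MXYGG models. All proofs are in the Appendix.

*Models* – Take an $L\times L$ torus with $L$ even and $N=L^2$, and set $J=k_B=1$ and $\beta=1/T$. Each site carries a spin $x_i\in\Omega$ and a quenched gauge variable $g_i\in\Gamma$, where $\Gamma$ is the group of $q$th roots of unity. The Hamiltonian is

$$\mathcal H=-\sum_{\langle i,j\rangle}\mathrm{Re}\,(\bar z_i z_j),\qquad z_i=\bar g_i x_i. \tag{1}$$

For the MISG model, $\Omega=\{\pm1\}$ and $q=2$, so the couplings are $J_{ij}=g_ig_j$. For the MXYGG model, $\Omega$ is the unit circle and $q\ge2$ is fixed. With $x_i=e^{\mathrm i\phi_i}$ and $g_i=e^{\mathrm ib_i}$, the bond energy is $-\cos(\phi_i-\phi_j-b_i+b_j)$. Reference [4] used $q=5$.

In the variables $z_i$, both models are ordinary ferromagnets. We write $\langle\cdot\rangle$ for torus averages and $\langle\cdot\rangle_\infty$ for their infinite-volume limits. Define

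$$M=\frac1N\sum_i z_i,\qquad h=\sum_{j\sim0}z_j,\qquad \kappa=\cos\frac\pi q,\qquad \zeta(t)=\int_\Omega e^{t\,\mathrm{Re}\,z}\,dz, \tag{2}$$

where $j\sim0$ runs over the four neighbours of the origin and $dz$ is the uniform probability measure. Thus $\zeta=\cosh$ for the MISG model, and $\zeta$ is the Bessel function $I_0$ for the MXYGG model.

The learner receives $n$ independent equilibrium configurations $x^1,\dots,x^n$ with the same $g$. Their inverse temperatures $\beta_a$ cycle through a fixed finite list of values in $(0,\infty)$, and $n$ is a multiple of the length of the list. This covers pooled data, as in Ref. [4], and data at a single temperature. We denote the average over the list by $\mathrm{Av}$, and set $\lambda=\mathrm{Av}\langle|M|^2\rangle$.

The learner *succeeds* if it returns every $g_i$ up to one global factor, which no data can determine. All limits are $L\to\infty$.

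*Methods* – For the MISG model, PCA returns the signs of the leading eigenvector of $\sum_a x^a(x^a)^{\mathsf T}$. We do not center the data, since their true mean is zero. For the MXYGG model, PCA acts on the vectors $(\cos\phi_i,\sin\phi_i)_i$. The two entries of a principal component at site $i$ form a complex number, whose phase estimates $b_i$.

Both procedures are *linear methods*. By this we mean that they form a combination $u=\sum_av_ax^a$ and round each $u_i$, after a global rotation, to the nearest element of $\Gamma$. The coefficients $v\neq0$ are real for the MISG model and complex for the MXYGG model, and may depend on the data in any way. Subtracting the sample mean or mixing several principal components keeps a method linear.

Our alternative is the *window algorithm*, which uses the lattice geometry.

1. For each bond, compute $\hat G_{jk}=\sum_a\beta_a\,\bar x_j^ax_k^a$.
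2. For each site $i$, let $W$ be the $17\times17$ square centered at $i$. Find $\gamma\in\Gamma^W$ maximizing $\sum_{\langle j,k\rangle\subset W}\mathrm{Re}(\gamma_j\bar\gamma_k\hat G_{jk})$. Record $\gamma_i\bar\gamma_j$ for the four neighbours $j$ of $i$.
3. Multiply the recorded ratios along a spanning tree.

The window does not grow with $N$ or with the correlation length. The running time is therefore $O(nN)$, although with a large constant. At a single temperature, the algorithm does not need to know $\beta$.

*Results for the MISG Model* – We begin with the optimal learner.

**Theorem 1.** *Let*

$$\mathcal I=-\mathrm{Av}\,\ln\big\langle\operatorname{sech}(\beta h)\big\rangle_\infty \tag{3}$$

*and fix $\eta\in(0,1)$.*

*(a) If $n\ge(1+\eta)\ln N/\mathcal I$, the window algorithm succeeds with probability tending to one, for every $g$.*

*(b) If $n\le(1-\eta)\ln N/\mathcal I$ and $g$ is uniformly random, the success probability of every algorithm tends to zero.*

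The rate follows from three short-range correlations of the Ising model (Appendix F). At $T_c$,

$$e^{-\mathcal I}=\sqrt2-1+(6-4\sqrt2)\,\frac{\pi-1}{\pi^2}\approx0.4887, \tag{4}$$

so the threshold is approximately $1.40\ln N$.

We now turn to PCA. Let $m$ be the spontaneous magnetization, equal to $(1-\sinh^{-4}2\beta)^{1/8}$ below $T_c$ and zero otherwise [13]. We say that PCA has *threshold* $n_*$ if, whenever $n/n_*\to\alpha\in(0,\infty)$, its success probability tends to one for $\alpha>1$ and to zero for $\alpha<1$.

**Theorem 2.** *The following hold for every $g$.*

*(a) If at least one temperature in the list is below $T_c$, PCA has threshold $\ln N/\mathcal I_{\rm PCA}$, where*

$$\mathcal I_{\rm PCA}=-\min_t\mathrm{Av}\,\ln\big(\cosh tm-m\sinh tm\big)<\mathcal I. \tag{5}$$

*For a single temperature, $\mathcal I_{\rm PCA}=-\tfrac12\ln(1-m^2)$.*

*(b) If all data are taken at $T_c$, PCA has threshold $2\ln N/\langle M^2\rangle$, which is of order $L^{1/4}\ln L$.*

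*(c) If all temperatures exceed $T_c$, every linear method succeeds with probability at most $C\sqrt{n/N}$, where $C$ depends only on the temperatures.*

Part (a) proves the observation of Ref. [4] for pooled temperatures, and shows that logarithmically many configurations suffice. It also shows that PCA relies on long-range order. As $T\uparrow T_c$, its rate vanishes as $(T_c-T)^{1/4}$, while the optimal rate stays positive.

*Results for the MXYGG Model* – The continuous spins change the rate but not the form of the optimal threshold.

**Theorem 3.** *(a) Both parts of Theorem 1 hold for the MXYGG model with*

$$\mathcal I=-\mathrm{Av}\,\ln\left\langle\frac{\zeta(\kappa\beta|h|)}{\zeta(\beta|h|)}\right\rangle_\infty. \tag{6}$$

*(b) There are $C,\theta>0$, depending only on the temperatures, such that every linear method succeeds with probability at most $C\sqrt{n/L^\theta}$.*

Equation (6) reduces to Eq. (3) for $\zeta=\cosh$ and $q=2$, so we prove the two cases together. Part (b) holds even deep in the Kosterlitz–Thouless phase. For this model, PCA thus needs exponentially more data than the window algorithm at every temperature. The table collects the single-temperature results.

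| Model and regime | Optimal threshold | PCA |
|---|---|---|
| MISG, $T<T_c$ | $\ln N/\mathcal I$ | $2\ln N/\lvert\ln(1-m^2)\rvert$ |
| MISG, $T=T_c$ | $\approx1.40\ln N$ | $2\ln N/\langle M^2\rangle\asymp L^{1/4}\ln L$ |
| MISG, $T>T_c$ | $\ln N/\mathcal I$ | at least of order $N$ |
| MXYGG, any $T$ | $\ln N/\mathcal I$ | at least of order $L^\theta$ |

*Conclusion* – A quenched Mattis gauge can be learned exactly from $\ln N/\mathcal I$ configurations, and from asymptotically no fewer, in every phase. The optimal learner is limited by the fluctuations of a single spin in its local field. PCA is instead limited by the magnetization, so its cost becomes polynomial wherever long-range order is absent.

The results are asymptotic and assume independent samples. We have not found the exact cost of PCA in the last two rows of the table, and we have not treated the optimal estimation of continuous gauge variables.

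## Appendix

Constants $c,C,K>0$ may depend on the temperatures. We write $o_P$ and $O_P$ for orders in probability.

### A. Known Properties of the Ferromagnets

Let $G_{ij}=G(i-j)=\langle\mathrm{Re}\,\bar z_iz_j\rangle$. We use four published facts.

**(F1)** For nonnegative couplings, $G_{ij}$ is nonnegative and nondecreasing in each coupling [14]. In particular, $\lambda\ge1/N$. For Ising spins, $\langle z_iz_jz_kz_l\rangle\le G_{ij}G_{kl}+G_{ik}G_{jl}+G_{il}G_{jk}$ [15].

**(F2)** On $\mathbb Z^2$, every Ising Gibbs state is a mixture of the extremal states $\mu^\pm$ [16]. The $XY$ model has a unique translation-invariant Gibbs state, and it is extremal among all Gibbs states [17]. Hence the torus measures converge locally, to $\frac12(\mu^++\mu^-)$ or to this unique state. Extremal states are tail-trivial.

**(F3)** Let $m_r$ be the Ising magnetization at the center of a box of radius $r$ with plus boundary conditions. It bounds the absolute magnetization for any boundary condition, and it decreases to $m$.

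- Above $T_c$, $m_r\le Ce^{-cr}$ [18].
- At $T_c$, $m_r\le Cr^{-1/8}$. Also, any two spins in the central $L/2\times L/2$ square of a free $L\times L$ box have correlation at least $cL^{-1/4}$ [19].
- Below $T_c$, the torus magnetization conditioned on $M\ge0$ has mean tending to $m$ [20].

**(F4)** For the $XY$ model at any temperature, $G(x)\le C(1+|x|)^{-\theta}$ for some $\theta\in(0,1)$ [21]. The proof shifts angles only within distance $|x|$ of the origin and applies on the torus.

We record some consequences for Ising spins. Conditioning outside two boxes gives $G(x)\le m_r^2$ for $|x|_\infty\ge2r+2$. The covariance matrix of $z/\sqrt N$ has Fourier eigenvalues

$$\lambda_k=N^{-1}\sum_xG(x)\cos(k\cdot x)\ge0,\qquad \sum_k\lambda_k=1,\qquad\lambda_0=\langle M^2\rangle .$$

Above $T_c$, the decay of $m_r$ gives $\lambda\le C/N$.

At any temperature, $\limsup\langle M^2\rangle\le m^2\le\liminf\langle|M|\rangle^2$. Since $G\le m_r^2$ outside a bounded set, it follows that $N^{-1}\sum_x|G(x)-m^2|\to0$. Therefore

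$$|M|\to m\ \text{ in mean square},\qquad \max_{k\ne0}\lambda_k\to0. \tag{A1}$$

At $T_c$, (F1) and (F3) give $cL^{-1/4}\le G(x)\le C(1+|x|)^{-1/4}$. For $k\neq0$ we have $\lambda_0-\lambda_k\ge\min_xG(x)$, and $\sum_k\lambda_k^2=N^{-1}\sum_xG(x)^2$. With the four-point inequality in (F1), this yields

$$\lambda\asymp L^{-1/4},\qquad\max_{k\ne0}\lambda_k\le(1-c)\lambda,\qquad\sum_k\lambda_k^2\le K\lambda^2,\qquad\langle M^4\rangle\le3\lambda^2. \tag{A2}$$

### B. Success of the Window Algorithm

The partition function $Z$ does not depend on $g$. The log-likelihood of a trial gauge $gs$ therefore exceeds that of $g$ by $\sum_a\beta_aD_s(z^a)$, where

$$D_s(z)=\sum_{\langle j,k\rangle}\mathrm{Re}\big[(s_j\bar s_k-1)\,\bar z_jz_k\big].$$

Call a bond a *wall* of $s$ if $s_j\ne s_k$. For a set $F$ of bonds, let $D_s^F$ be the sum restricted to $F$. Write $\mathcal I_\beta$ for the rate (6) at a single temperature.

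#### Long walls

**Lemma 1.** *Let $\rho=\zeta(\kappa\beta)/\zeta(\beta)$. If $F$ contains $\ell$ walls of $s$, then $\langle e^{\beta D_s^F/2}\rangle\le\rho^\ell$. Moreover, $\rho^{16}\le e^{-\mathcal I_\beta}$.*

*Proof.* The average equals $Z'/Z$. Here $Z'$ has the complex coupling $\beta(1+s_j\bar s_k)/2$ on each of the $\ell$ walls, and this coupling has modulus at most $\kappa\beta$.

Expand $Z'$ in powers of the couplings and their conjugates. All coefficients are nonnegative, because a monomial in the spins integrates to $0$ or $1$. Thus $Z'\le Z(\kappa\beta)$, where $Z(t)$ has coupling $t$ on these walls and $\beta$ elsewhere.

By (F1), each wall has correlation at least that of an isolated bond, $f(t)=\zeta'(t)/\zeta(t)$. So $\frac d{dt}\ln Z(t)\ge\ell f(t)$. Integrating from $\kappa\beta$ to $\beta$ proves the first claim.

For the second claim, $f$ is increasing because $\ln\zeta$ is convex. Also $f(t)/t$ is decreasing, because both $\cosh$ and $I_0$ have the form $\prod_k(1+t^2/a_k^2)$. Hence $yf(yt)\le4f(4t)\le16f(t)$ for $0\le y\le4$. Integrating over $[\kappa\beta,\beta]$ with $y=|h|$ gives $\zeta(\kappa\beta|h|)/\zeta(\beta|h|)\ge\rho^{16}$. ∎

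#### Finite droplets

The next lemma says that no droplet of wrong gauge variables is harder to detect than a single wrong site. Its proof uses reflection positivity [22].

**Lemma 2.** *Suppose the support $\{j:s_j\ne1\}$ is finite and nonempty. Then $B(s):=\langle e^{\beta D_s/2}\rangle_\infty\le e^{-\mathcal I_\beta}$.*

*Proof.* First let the support be the origin, with $s_0=\omega$. Integrating over $z_0$ gives, for real $t$,

$$\langle e^{t\beta D_s}\rangle_\infty=\left\langle\frac{\zeta(\beta|h|\,|1-t+t\omega|)}{\zeta(\beta|h|)}\right\rangle_\infty. \tag{B1}$$

At $t=1/2$ this is at most $e^{-\mathcal I_\beta}$, with equality for $\omega=e^{2\pi\mathrm i/q}$.

Let $B_*$ be the supremum of $B(s)$ over all finite nonempty supports. It lies in $(0,1]$, since $\langle e^{\beta D_s}\rangle=1$.

Given $s$, take the rightmost column meeting its support and the opposite column of a large torus. Once the spins on these columns are fixed, the two halves of the torus decouple:

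$$Z\langle e^{\beta D_s/2}\rangle=\int w_0\,w_-\,w_+ .$$

Here $w_0>0$ is the weight of the bonds within the two columns, and $w_\pm$ are the integrals over the two halves. Each bond weight is unchanged when its endpoints are exchanged. So $\int w_0w_\pm^2=Z\langle e^{\beta D_{s^\pm}/2}\rangle$, where $s^\pm$ agrees with $s$ on one closed half and is its mirror image on the other.

The Cauchy–Schwarz inequality and $L\to\infty$ give

$$B(s)^2\le B(s^-)B(s^+)\le B_*B(s^+).$$

The support of $s^+$ is a nonempty subset of one column. Reflecting in the top row of that support leaves a single site, so $B(s^+)^2\le B_*e^{-\mathcal I_\beta}$. Therefore $B(s)^4\le B_*^3e^{-\mathcal I_\beta}$. Taking the supremum gives $B_*\le e^{-\mathcal I_\beta}$. ∎

#### Proof of Theorem 1(a) for both models

Suppose the window $W$ centered at $i$ records a wrong ratio. Write its maximizer as $\gamma=gs$, so that $s_i\ne s_j$ for a neighbour $j$. Consider the eight concentric square rings around $i$ in $W$.

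*Case 1: $s$ is nonconstant on every ring.* Each ring is a cycle and contains at least two walls, so $W$ contains at least 16. Maximality implies $\sum_a\beta_aD_s^W(z^a)\ge0$. For a fixed $s$, Markov's inequality and Lemma 1 bound the probability of this event by $\prod_a\rho(\beta_a)^{16}\le e^{-n\mathcal I}$.

*Case 2: $s$ is constant on some ring.* Multiply $s$ by a constant so that it equals $1$ on that ring. Let $s'$ equal $s$ inside the ring and $1$ everywhere else. Its support is nonempty because $s_i\neq s_j$.

Resetting $s$ to $1$ inside the ring lowers the window score by exactly $\sum_a\beta_aD_{s'}(z^a)$. By maximality, this sum is nonnegative. There are finitely many patterns $s'$, so their torus averages converge uniformly to $B(s')$. For a fixed $s'$, Markov's inequality and Lemma 2 then bound the probability by $e^{-n(\mathcal I-o(1))}$.

Summing over patterns and windows, the failure probability is at most

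$$N\,q^{289}\,e^{-n(\mathcal I-o(1))}.$$

This tends to zero when $n\mathcal I\ge(1+\eta)\ln N$. ∎

### C. Failure of Every Algorithm

Set $R=\lfloor\ln L\rfloor$. Place boxes of radius $R$ on a grid of spacing $2R+2$, so that no two boxes are adjacent. Their centers form a set $S$ with $|S|=N^{1-o(1)}$. Let $\mathcal F$ be the $\sigma$-field generated by the spins outside the boxes in all samples. Given $\mathcal F$, different boxes and different samples are independent.

The following form of the Gärtner–Ellis lower bound will be used here and in Appendix D.

**Lemma 3.** *Let $\xi_i$, $i\in S$, be independent given $\mathcal F$, and let $\nu\to\infty$. Suppose that for every real $t$,*

$$\nu^{-1}\ln\mathbb E[e^{t\xi_i}\mid\mathcal F]\to\psi(t)$$

*in probability, uniformly in $i$. Suppose $\psi$ is smooth and strictly convex, with minimum $-A<0$ at $t_*>0$. If $\nu A\le(1-\eta)\ln N$, then for some $\delta>0$, $\mathbb P(\max_i\xi_i>\delta\nu)\to1$.*

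*Proof.* Take $t>t_*$ and $y=\psi'(t)>0$, and tilt the conditional law by $e^{t\xi_i}$. Chernoff bounds at $t\pm\varepsilon$, for small fixed $\varepsilon$, show that the tilted probability of $|\xi_i/\nu-y|<y/2$ tends to one. Undoing the tilt, with probability $1-o(1)$,

$$\mathbb P(\xi_i>y\nu/2\mid\mathcal F)\ge\tfrac12e^{\nu[\psi(t)-3ty/2-o(1)]}\ge e^{-(1+\eta)A\nu}\ge N^{-1+\eta^2}.$$

The middle inequality holds once $t$ is close enough to $t_*$.

By Markov's inequality, this bound holds for at least half of $S$ with probability $1-o(1)$. The conditional probability that no $\xi_i$ exceeds $y\nu/2$ is then at most $\exp(-|S|N^{-1+\eta^2}/2)$, which tends to zero. ∎

#### Proof of Theorem 1(b) for both models

Extra samples cannot hurt an optimal learner, so we may assume $n\to\infty$. For uniform $g$, maximum likelihood has the largest success probability. It fails if changing one gauge variable strictly increases the likelihood.

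Let $\xi_i=\sum_a\beta_aD_s(z^a)$, where $s$ equals $e^{2\pi\mathrm i/q}$ at $i$ and $1$ elsewhere. It suffices to find $i\in S$ with $\xi_i>0$.

At a fixed temperature, $\varphi=e^{t\beta D_s}$ is a continuous local function. It is invariant under the global symmetry and bounded away from zero. Let $\varphi_r$ be its conditional expectation given the spins outside the box of radius $r$ around $i$. For fixed $r\le R$, Jensen's inequality gives

$$\big\langle(\varphi_R-\langle\varphi\rangle_\infty)^2\big\rangle\le\big\langle(\varphi_r-\langle\varphi\rangle_\infty)^2\big\rangle .$$

Let $L\to\infty$ and then $r\to\infty$. The right side tends to zero by (F2) and backward martingale convergence, because $\varphi$ has the same mean in each extremal component of the limiting state.

Consequently $n^{-1}\ln\mathbb E[e^{t\xi_i}\mid\mathcal F]$ converges in probability to

$$\psi(t)=\mathrm{Av}\ln\langle e^{t\beta D_s}\rangle_\infty .$$

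This function is smooth and strictly convex. In Eq. (B1), $|1-t+t\omega|$ is smallest at $t=1/2$, where it equals $\kappa$. So $\min\psi=-\mathcal I$, and Lemma 3 with $\nu=n$ completes the proof. ∎

Appendices B and C establish Theorems 1 and 3(a).

### D. Exact Thresholds of PCA

Here the spins are Ising spins, and we prove Theorem 2(a,b). Assume $n/n_*\to\alpha\in(0,\infty)$. Put $\nu=n$ in case (a) and $\nu=n\lambda$ in case (b), so that $\nu\to\infty$.

The Gram matrix $Q_{ab}=N^{-1}\sum_iz_i^az_i^b$ is unchanged if $z$ is replaced by $x$. If $v$ is its leading unit eigenvector, the first principal component is proportional to $g_iy_i$, with $y_i=\sum_av_az_i^a$.

Let $\mathbf M=(M_1,\dots,M_n)$, and choose the sign of $v$ so that $v\cdot\mathbf M\ge0$. Then $\sum_iy_i\ge0$. So PCA succeeds if every $y_i$ is positive, and fails if some $y_i$ is negative.

#### Reduction to a sum of independent terms

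**Lemma 4.** *Let $U_i=\sum_aM_az_i^a$. Then $\max_i\big|\,|\mathbf M|\,y_i-U_i\big|=o_P(\nu)$.*

*Proof.* We remove the diagonal of the Gram matrix, as is common for kernel matrices [23]. With $e^a_i=(z_i^a-M_a)/\sqrt N$,

$$Q-\mathbb 1=\mathbf M\mathbf M^{\mathsf T}+H,\qquad H_{ab}=e^a\cdot e^b\ \ (a\ne b),\qquad H_{aa}=-M_a^2 .$$

We have $|e^a|\le1$. The covariance matrix $\mathsf C$ of $e^a$ has the eigenvalues $\lambda_k$ with $k\ne0$, and vanishes on constants. Chebyshev's inequality gives $|\mathbf M|^2=n\lambda(1+o_P(1))$.

Let $v_*=\mathbf M/|\mathbf M|$, and let $h_+$ be the largest eigenvalue of $H$. By interlacing, all but the top eigenvalue of $Q-\mathbb1$ are at most $h_+$. Project the identity $(Q-\mathbb1-|\mathbf M|^2)v_*=Hv_*$ orthogonally to $v$. If $|\mathbf M|^2>h_+$, this gives

$$|v-v_*|\le\frac{\sqrt2\,|Hv_*|}{|\mathbf M|^2-h_+}. \tag{D1}$$

By Cauchy–Schwarz, the quantity in the lemma is at most $|\mathbf M|\sqrt n\,|v-v_*|$.

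*Case (a).* For $a\ne b$, $\mathbb EH_{ab}^2=\mathrm{tr}(\mathsf C_a\mathsf C_b)\to0$ by (A1). Hence $\|H\|=o_P(n)$. Since $\lambda\to\mathrm{Av}\,m^2>0$, Eq. (D1) gives $|v-v_*|=o_P(1)$, which suffices.

*Case (b).* We show that $|v-v_*|=O_P(n^{-1/2})$. The quantity in the lemma is then $O_P(\sqrt\nu)$.

Consider first the numerator of (D1). Translation invariance gives $\mathbb E[e^bM_b]=0$. So, given $z^a$, the terms $H_{ab}M_b$ with $b\ne a$ are independent and centered. By (F1) and (A2),

$$\mathbb E[H_{ab}^2M_b^2]\le N^{-2}\sum_{i,j}G_{ij}\langle z_iz_jM^2\rangle\le N^{-2}\sum_{i,j}G_{ij}(\lambda G_{ij}+2\lambda^2)\le(K+2)\lambda^3 .$$

Thus $\mathbb E|H\mathbf M|^2\le(K+2)n^2\lambda^3+3n\lambda^2=O(n^2\lambda^3)$, and $|Hv_*|=O_P(\sqrt n\,\lambda)$.

It remains to show that $h_+\le(1-c/2)\nu$ with probability $1-o(1)$, where $c$ is the constant in (A2). Fix $\varepsilon>0$. Let $P$ project onto the eigenvalues of $\mathsf C$ above $\varepsilon\lambda$. Let $Q'$ be the Gram matrix of the vectors $Pe^a$, and let $\Theta$ be the off-diagonal part of the Gram matrix of the vectors $(\mathbb1-P)e^a$. The diagonal of the latter Gram matrix is at most one, so $H\preceq Q'+\Theta$.

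The norm of $Q'$ equals that of $\sum_a(Pe^a)(Pe^a)^{\mathsf T}$. The mean of this sum has norm at most $(1-c)\nu$. Its fluctuation has expected squared Frobenius norm at most

$$n\,\mathbb E|Pe^a|^4\le n\,\mathrm{tr}(P\mathsf C)\le K\nu/\varepsilon .$$

Hence $\|Q'\|\le(1-c)\nu+o_P(\nu)$.

For $\Theta$, and $a\neq b$, we have

$$|\Theta_{ab}|\le1,\qquad\mathbb E\Theta_{ab}^2\le K\lambda^2,\qquad\mathbb E[\Theta_{ab}^2\mid z^a]\le\varepsilon\lambda .$$

Expand $\mathrm{tr}\,\Theta^4$ over closed walks of length four. A walk with four distinct indices contributes $\mathrm{tr}[((\mathbb1-P)\mathsf C)^4]\le K\varepsilon^2\lambda^4$. One with three distinct indices contributes at most $K\varepsilon\lambda^3$, and one with two at most $K\lambda^2$. Therefore

$$\mathbb E\,\mathrm{tr}\,\Theta^4\le K(\varepsilon^2\nu^4+2\varepsilon\nu^3+\nu^2).$$

It follows that $\mathbb P(\|\Theta\|>c\nu/4)\le K(4/c)^4\varepsilon^2+o(1)$. Since $\varepsilon$ is arbitrary, the bound on $h_+$ holds. Equation (D1) now gives the claim. ∎

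#### Success above the threshold

Define

$$\psi(t)=\mathrm{Av}\ln(\cosh tm-m\sinh tm)\ \ \text{in case (a)},\qquad\psi(t)=\tfrac12t^2-t\ \ \text{in case (b)}.$$

Each is strictly convex, with minimum $-A$ at some $t_*>0$. Here $A=\mathcal I_{\rm PCA}$ in case (a) and $A=1/2$ in case (b). In both cases $\nu A/\ln N\to\alpha$.

Translation invariance gives $\mathbb E[z_i\mid M]=M$, so

$$\langle e^{-tMz_i}\rangle=\langle\cosh tM-M\sinh tM\rangle .$$

By (A1) or (A2), $\nu^{-1}\ln\mathbb Ee^{-tU_i}\to\psi(t)$. A Chernoff bound and a union bound give

$$\mathbb P(\min_iU_i\le\delta\nu)\le N\,e^{-\nu(A-t_*\delta-o(1))}.$$

For $\alpha>1$ and small $\delta$, this tends to zero. By Lemma 4, every $y_i$ is then positive with probability $1-o(1)$.

#### Failure below the threshold

Use the boxes of Appendix C. For $i\in S$, set

$$w_a=\mathbb E[M_a\mid\mathcal F],\qquad\mu_a=\mathbb E[z_i^a\mid\mathcal F],\qquad\xi_i=-\sum_aw_az_i^a .$$

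The $\xi_i$ are independent given $\mathcal F$. Independence of the boxes also gives $\mathbb E(M_a-w_a)^2\le(2R+1)^2/N=o(\lambda^2)$. Consequently,

$$\max_{i\in S}|U_i+\xi_i|=o_P(\nu),\qquad\mathbb E[w_a\mu_a]=\langle M_a^2\rangle+o(\lambda),\qquad\mathbb Ew_a^2=\langle M_a^2\rangle+o(\lambda).$$

Moreover $|\mu_a|\le m_R$, and

$$\ln\mathbb E[e^{t\xi_i}\mid\mathcal F]=\sum_a\ln(\cosh tw_a-\mu_a\sinh tw_a). \tag{D2}$$

In case (a), $|w_a|\to m$ by (A1). The product $w_a\mu_a$ is bounded, is at most $m^2+o_P(1)$, and has mean tending to $m^2$. It therefore converges to $m^2$ in probability. Each term of (D2) is bounded and is a continuous function of $w_a^2$ and $w_a\mu_a$. So (D2) equals $\nu(\psi(t)+o_P(1))$.

In case (b), each term of (D2) equals

$$-t\,w_a\mu_a+\tfrac12t^2w_a^2(1-\mu_a^2)+O(|w_a|^3).$$

Both $\sum_aw_a\mu_a$ and $\sum_aw_a^2$ have mean $\nu(1+o(1))$ and variance at most $\nu$. Also $m_R\to0$, and $\mathbb E|w_a|^3\le(3\lambda^2)^{3/4}=o(\lambda)$. Again (D2) equals $\nu(\psi(t)+o_P(1))$.

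For $\alpha<1$, Lemma 3 gives a site with $\xi_i>\delta\nu$, with probability $1-o(1)$. At that site $y_i<0$ by Lemma 4, so PCA fails.

#### Comparison of the rates

We have $\min_u(\cosh u-m\sinh u)=\sqrt{1-m^2}$, which gives the single-temperature formula. In the state $\mu^+$, the variable $\tanh\beta h$ is nonconstant and has mean $m$. Strict concavity of $\sqrt{1-u^2}$ gives

$$\langle\operatorname{sech}\beta h\rangle_\infty<\sqrt{1-m^2}\le\cosh tm-m\sinh tm\qquad\text{for all }t.$$

Taking logarithms and averaging over the list proves $\mathcal I_{\rm PCA}<\mathcal I$. ∎

### E. A Bound for All Linear Methods

**Lemma 5.** *In either model, every linear method succeeds with probability at most $25\,e^{8\beta_{\max}}\sqrt{n\lambda}$.*

*Proof.* The argument follows the small-ball method for singular values [24]. Let $Y_i(v)=\mathrm{Re}\sum_av_az_i^a$. Absorb the global rotation into $v$. Success then requires a unit vector $v$ with $Y_i(v)\ge0$ at every site. For such a vector,

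$$\sum_i|Y_i(v)|=\sum_iY_i(v)\le N|\mathbf M|. \tag{E1}$$

Condition on one checkerboard sublattice in all samples, and write $\mathbb E'$ for the conditional expectation. The spins on the other sublattice $V$ are independent. Each has density at least $p=e^{-8\beta_{\max}}$ with respect to the uniform measure. We may thus regard each spin as drawn uniformly with probability $p$, and from some other law otherwise.

Fix a unit vector $v$ and a site $i\in V$. Let $\mathcal A$ be the set of samples in which the spin at $i$ is drawn uniformly. Given $\mathcal A$, these samples contribute to $Y_i$ a symmetric variable of variance $\sigma^2\ge\frac12\sum_{a\in\mathcal A}|v_a|^2$ and fourth moment at most $3\sigma^4$. By Hölder's inequality, its mean absolute value is at least

$$\frac{\sigma}{\sqrt3}\ge\frac1{\sqrt6}\sum_{a\in\mathcal A}|v_a|^2 .$$

Adding an independent term cannot lower the mean absolute value of a symmetric variable. Averaging over $\mathcal A$ gives $\mathbb E'|Y_i(v)|\ge p/\sqrt6$.

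To make this uniform in $v$, let

$$\Delta=\sup_{|v|=1}\Big|\sum_{i\in V}\big(|Y_i(v)|-\mathbb E'|Y_i(v)|\big)\Big| .$$

Introduce independent random signs $r_i$. The symmetrization and contraction inequalities [25] give

$$\mathbb E\Delta\le4\,\mathbb E\,\Big|\sum_{i\in V}r_i\,(z_i^a)_{a\le n}\Big|\le4\sqrt{nN}.$$

By (E1), success forces $|\mathbf M|+\Delta/N\ge p/(2\sqrt6)$. The left side has mean at most $\sqrt{n\lambda}+4\sqrt{n/N}\le5\sqrt{n\lambda}$. Markov's inequality proves the lemma. ∎

For Ising spins above $T_c$ we have $\lambda\le C/N$, which proves Theorem 2(c). For $XY$ spins, (F4) gives $\lambda\le CL^{-\theta}$, which proves Theorem 3(b).

### F. Evaluation of the Ising Rate

Let $p_0,p_2,p_4$ be the infinite-volume probabilities that $|h|=0,2,4$. They sum to one. Expanding $\langle h^2\rangle_\infty$ and using $\langle z_0h\rangle_\infty=\langle h\tanh\beta h\rangle_\infty$ gives

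$$p_2+4p_4=1+2G(1,1)+G(2,0),\qquad p_2\tanh2\beta+2p_4\tanh4\beta=2G(1,0).$$

These infinite-volume correlations are known exactly at all temperatures [26]. At $T_c$ they are $G(1,0)=1/\sqrt2$, $G(1,1)=2/\pi$ and $G(2,0)=1-4/\pi^2$. There also $\cosh2\beta=\sqrt2$ and $\cosh4\beta=3$.

With $u=(\pi-1)/\pi^2$, the solution is

$$p_4=3u,\qquad p_2=2-8u,\qquad p_0=5u-1 .$$

Substituting into $e^{-\mathcal I}=p_0+p_2/\sqrt2+p_4/3$ gives Eq. (4).
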